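# Quantile spectral processes under polynomial dependence: the exact bandwidth threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kley, Volgushev, Dette and Hallin proved a functional central limit theorem for the smoothed rank-based copula periodogram, assuming that cumulants of all orders decay exponentially. We prove it under strong mixing at rate $k^{-a}$ for any $a>1$, and under a weaker condition that does not require mixing. It holds for every bandwidth with $nb_n\to\infty$ and $nb_n^a\to0$. The last condition is exact: for each $a>1$ there is a Markov chain with this mixing rate for which the theorem fails whenever $nb_n^a\not\to0$. We also obtain a distributional approximation that is uniform over all frequencies and quantile levels.

## 1. Setting and known results

Let $(X_t)_{t\in\mathbb Z}$ be strictly stationary with continuous marginal distribution function $F$, and put $U_t=F(X_t)$. The copula spectral density is
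$$f_{u,v}(\omega)=\frac1{2\pi}\sum_{h\in\mathbb Z}\gamma_h(u,v)e^{-ih\omega},\qquad \gamma_h(u,v)=\operatorname{Cov}(1\{U_h\le u\},1\{U_0\le v\}).$$

Throughout, $W$ is a real, even function of bounded variation, supported in $[-\pi,\pi]$, with $\int W=1$. The bandwidth $b=b_n$ satisfies $b\to0$ and $nb\to\infty$. Put $W_n(x)=\sum_{j\in\mathbb Z}b^{-1}W((x+2\pi j)/b)$ and $\lambda_j=2\pi j/n$. With $\hat F_n$ the empirical distribution function of $X_1,\dots,X_n$, the estimator is
$$\hat G_n(u,v;\omega)=\frac{2\pi}n\sum_{j=1}^{n-1}W_n(\omega-\lambda_j)\frac{d^u(\lambda_j)d^v(-\lambda_j)}{2\pi n},\qquad d^u(\lambda)=\sum_{t=1}^n1\{\hat F_n(X_t)\le u\}e^{-it\lambda}.$$

Let $H$ be the centred Gaussian field, continuous in $(u,v)$, with $H(\cdot\,;-\omega)=\overline{H(\cdot\,;\omega)}$ and
$$E\,H(u,v;\omega)\overline{H(u',v';\omega')}=2\pi\!\int\! W^2\,\Big[f_{u,u'}(\omega)f_{v',v}(\omega)1_{\omega\equiv\omega'}+f_{u,v'}(\omega)f_{u',v}(\omega)1_{\omega\equiv-\omega'}\Big].\tag{1}$$
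Congruences are modulo $2\pi$.

Kley, Volgushev, Dette and Hallin [11] assume:

**(C)** For every $p$ there are $K_p,c_p>0$ such that, for all intervals $I_j$ and times $t_j$,
$$|\operatorname{cum}(1\{X_{t_1}\in I_1\},\dots,1\{X_{t_p}\in I_p\})|\le K_pe^{-c_p\max|t_i-t_j|}.$$

Their main result [11, Theorem 3.5] also assumes $b=o(n^{-1/(2k+1)})$ and $bn^{1-\kappa}\to\infty$ for some $k\in\mathbb N$ and $\kappa>0$. It states that
$$\sqrt{nb}\,\big(\hat G_n-f-B_n^{(k)}\big)(\cdot,\cdot;\omega)\rightsquigarrow H(\cdot,\cdot;\omega)\quad\text{in }\ell^\infty_{\mathbb C}([0,1]^2),\tag{2}$$
jointly for finitely many $\omega$. Here $B_n^{(k)}=\sum_{j=2}^k\frac{b^j}{j!}\int x^jW(x)\,dx\;\partial_\omega^jf$.

The closest other results known to me are the following.

- Baruník and Kley [1] extend (2) to multivariate series, and Birr, Kley and Volgushev [2] extend it to triangular arrays. Both keep exponential decay and the same bandwidth conditions.
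- Goto et al. [9] obtain convergence uniformly in frequency for the integrated copula spectrum. They describe the lack of such uniformity for the density as a major obstacle to inference.
- Lee and Subba Rao [13, Theorem 3.1] state asymptotic normality under strong mixing at rate $k^{-a}$ with $a>2$. Their result is pointwise and uses fixed thresholds instead of ranks.
- For ordinary spectra, maximal deviations over frequencies are treated in [12, 14] under physical dependence conditions.

## 2. New results

Let $\mathcal F_r=\sigma(X_t:t\le r)$. We use a version of the pair coefficient of Dedecker and Prieur [7]:
$$\beta_2(k)=\sup_{t\ge s\ge k}E\sup_{u,v}\big|P(U_s<u,U_t<v\mid\mathcal F_0)-P(U_s<u,U_t<v)\big|.$$
Dedecker [6] proved the empirical central limit theorem when this coefficient is $O(k^{-a})$ with $a>1$. Our assumption, for some $a>1$, is:

**(D$_a$)** $\sup_{u,v}|\gamma_k(u,v)|=O(k^{-a})$, and $\beta_2(k)=O(k^{-\mu})$ for every $\mu<a$.

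Let $\alpha(k)$ be the strong mixing coefficient. Clearly $|\gamma_k|\le\min\{\alpha(k),\beta_2(k)\}$.

**Lemma 1.**

1. We have $\beta_2(k)\le C\alpha(k)\log^2(e/\alpha(k))$. Hence $\alpha(k)=O(k^{-a})$ implies (D$_a$).
2. Let $X_t=g(\dots,e_{t-1},e_t)$ with $e_t$ i.i.d. Obtain $X_t^*$ by replacing $(e_j)_{j\le0}$ with an independent copy. Then $\beta_2(k)\le6\sup_{t\ge k}(E|F(X_t)-F(X_t^*)|)^{1/2}$.

Define
$$\varpi(\delta)=\sup\{|f_{u,v}(\omega)-f_{u',v'}(\omega)|:\ |u-u'|+|v-v'|\le\delta,\ \omega\in\mathbb R\}.$$
Put $\vartheta_a=(3-a)/(1+a)$ for $1<a\le2$ and $\vartheta_a=0$ for $a>2$. We use the bandwidth condition

**(B)** $b=O(n^{-\vartheta})$ for some $\vartheta>\vartheta_a$.

**Theorem 1.** Suppose that $nb\to\infty$ and that one of the following holds.

- (a) (D$_a$) holds and $nb^a\to0$.
- (b) (D$_a$) and (B) hold, and $\sqrt{nb}\,\varpi(n^{-1/2})\to0$.
- (c) (C) holds and $b=O(n^{-\vartheta})$ for some $\vartheta>0$.

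Then, jointly for finitely many $\omega$,
$$\sqrt{nb}\,(\hat G_n-W_n*f)(\cdot,\cdot;\omega)\rightsquigarrow H(\cdot,\cdot;\omega)\quad\text{in }\ell^\infty_{\mathbb C}([0,1]^2).$$
Moreover, (2) holds whenever $nb^{2k+1}=O(1)$ and $k<a-1$; the restriction $k<a-1$ is dropped in case (c). In case (a), (2) always holds with $k=\lceil a\rceil-2$.

Part (a) is the main result. It covers every mixing exponent that guarantees summability of the series defining $f$. Part (b) allows more bandwidths when $f$ is regular in $(u,v)$. Part (c) contains the theorem of [11] and removes its condition $bn^{1-\kappa}\to\infty$.

**Theorem 2 (sharpness).** For every $a>1$ there is a stationary reversible Markov chain with uniform marginals and $\alpha(k)=O(k^{-a})$ that has the following property. Let $W\ge0$ be bounded away from zero near the origin, and suppose that $nb^a\not\to0$. Then there are no deterministic functions $c_n$ for which $\sqrt{nb}\,(\hat G_n(\cdot,\cdot;0)-c_n)$ converges weakly to a process with continuous paths.

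For such kernels, therefore, the functional limit theorem holds for all processes with $\alpha(k)=O(k^{-a})$ **if and only if** $nb^a\to0$.

For the last theorem, let $Z_t(u)$ be a centred Gaussian field with $EZ_s(u)Z_t(v)=\gamma_{s-t}(u,v)$. Each $Z_t$ is a Brownian bridge. Let $G_n^Z$ be the smoothed periodogram with $Z_t(u)$ in place of $1\{\hat F_n(X_t)\le u\}$. Put $g_n=EG_n^Z$ and $T=[0,1]^2\times\mathbb R$.

**Theorem 3 (all frequencies at once).** Assume (D$_a$).

1. If $nb^a\to0$, then
$$\sup_T|\hat G_n-W_n*f|=O_P\Big(\sqrt{\tfrac{\log n}{nb}}+\tfrac{\log n}{nb}\Big).$$
2. Suppose that $b=O(n^{-\vartheta})$ with $\vartheta>1/a$. Then there is $c>0$ such that the Lévy distance between the laws of
$$\sqrt{nb}\,\sup_{T'}|\hat G_n-g_n|\quad\text{and}\quad\sqrt{nb}\,\sup_{T'}|G_n^Z-g_n|$$
is $O(n^{-c})$, uniformly over nonempty $T'\subset T$.

The proof in [11] uses high moments of the estimator, which are not controlled under (D$_a$). We instead replace the whole indicator process by $Z$. The argument builds on Lindeberg's method for dependent sequences [15], its version for general smooth functions [4], and the smooth maximum as used in [5].

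## 3. Preliminaries

Constants $C,c>0$ do not depend on $n$ and may change from line to line. The abbreviation "w.h.p." means with probability $1-O(n^{-c})$. Outer probability is used where necessary. Put
$$M=1/b,\qquad N=nb,\qquad \varepsilon=(nM)^{-1/4},$$
and take $n$ large enough that $1\le M\le n$.

### 3.1 Proof of Lemma 1

For part 1 we use random signs, as in [15, Chapter 7]. Let $m$ be the conditional law of $(U_s,U_t)$ given $\mathcal F_0$ minus its unconditional law. The covariance inequality gives $E|m(h)|\le4\alpha(k)$ for $|h|\le1$.

Take a finite partition of the unit square into rectangles $R$. Let $h$ have an independent random sign on each $R$. Averaging over the signs gives $E\max_R|m(R)|\le4\alpha(k)$.

If $u,v\in2^{-J}\mathbb Z$, then $[0,u)\times[0,v)$ is a disjoint union containing at most one rectangle from each of the $(J+1)^2$ products of dyadic partitions. Monotonicity handles the other $u,v$, so
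$$\beta_2(k)\le4(J+1)^2\alpha(k)+2^{1-J}.$$
Now choose $2^{-J}\asymp\alpha(k)$.

For part 2, the variables $U_t^*=F(X_t^*)$ are uniform and jointly independent of $\mathcal F_0$. If the indicators of $\{U_t<v\}$ and $\{U_t^*<v\}$ differ, then $|U_t^*-v|\le x$ or $|U_t-U_t^*|>x$. Hence, for every $x>0$,
$$\beta_2(k)\le4x+2x^{-1}\sup_{t\ge k}E|U_t-U_t^*|.$$
Optimise over $x$. ∎

### 3.2 The estimator as a quadratic form

Put $w_0=0$ and $w_j(\omega)=\frac{2\pi}nW_n(\omega-\lambda_j)$ for $1\le j<n$. Define $A_\omega(h)=\sum_jw_j(\omega)e^{-ih\lambda_j}$, so that $A_\omega(-h)=A_{-\omega}(h)=\overline{A_\omega(h)}$.

There are $O(N)$ nonzero weights, each $O(1/N)$, and their cyclic total variation is $O(1/N)$. Summation by parts gives
$$|A_\omega(h)|\le\bar A(h):=C\min\{1,M/\operatorname{dist}(h,n\mathbb Z)\}.$$
The circulant matrix $A_\omega=(A_\omega(s-t))_{s,t\le n}$ has eigenvalues $nw_j$. Therefore
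$$\sum_{t=1}^n\bar A(s-t)\le CM\log n,\qquad\sum_{t=1}^n\bar A(s-t)^2\le CM,\qquad\|A_\omega\|_{\rm op}\le CM.\tag{3}$$

For a real array $\mathbf y=(y_t(u))$, define
$$Q(\mathbf y)(u,v;\omega)=\frac1{2\pi n}\sum_{s,t=1}^nA_\omega(s-t)y_s(u)y_t(v).$$
Since $w_0=0$, adding a function of $u$ alone to $y_t(u)$ does not change $Q$.

Let $Y_t(u)=1\{U_t<u\}-u$, and take $Z$ independent of $X$. Then $G_n^Z=Q(Z)$ and $EQ(Y)=g_n$. Put
$$H_n=\sqrt N\,(Q(Y)-g_n),\qquad H_n^Z=\sqrt N\,(Q(Z)-g_n),$$
and note that $\sqrt N/n=\varepsilon^2$.

Let $\hat q_u$ be the order statistic $U_{(\lfloor nu\rfloor+1)}$ for $u<1$, and put $\hat q_1=1$. Almost surely, $\hat F_n(X_t)\le u$ if and only if $U_t<\hat q_u$, even when there are ties. Thus
$$\sqrt N(\hat G_n-g_n)(u,v;\omega)=H_n(\hat q_u,\hat q_v;\omega)+\sqrt N\{g_n(\hat q_u,\hat q_v;\omega)-g_n(u,v;\omega)\}.\tag{4}$$
Also
$$R_n:=\sup_u|\hat q_u-u|\le\sup_u\Big|n^{-1}\sum_tY_t(u)\Big|.$$

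### 3.3 The mean

The only dependence assumption used in this subsection is $|\gamma_h|\le C(1+|h|)^{-a}$. Each $\gamma_h$ is 1-Lipschitz in each argument. Hence, for $|u-u'|+|v-v'|\le\delta$,
$$\sum_h|\gamma_h(u,v)-\gamma_h(u',v')|\le C\sum_h\min\{\delta,(1+|h|)^{-a}\}\le C\delta^{1-1/a}.\tag{5}$$
In particular,
$$\sqrt N\,\varpi(n^{-1/2})\le C(nb^a)^{1/(2a)}.\tag{6}$$
Since $1/a>\vartheta_a$, case (a) of Theorem 1 is contained in case (b).

We have
$$g_n=\frac1{2\pi}\sum_{|h|<n}(1-|h|/n)A_\omega(h)\gamma_h.$$
This is a sum of Fejér means of $f$ with weights $w_j$. Its modulus of continuity in $(u,v)$ is therefore at most $C\varpi$.

The number $A_\omega(h)$ is a Riemann sum for $\int_0^{2\pi}W_n(\omega-\lambda)e^{-ih\lambda}d\lambda$, with one term omitted. By bounded variation, the error is at most $C(M+|h|)/n$. With $a_*=\min(1,a-1)$, it follows that
$$\sup_T|g_n-W_n*f|\le C\sum_h\frac{N^{-1}+\min(1,|h|/n)}{(1+|h|)^a}\le C(N^{-1}+n^{-3a_*/4}).$$
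Condition (B) implies $N=O(n^{a_*})$. So under (B),
$$\sqrt N\sup_T|g_n-W_n*f|\to0.\tag{7}$$

For $s\in[k,k+1]$ we have $|e^{ix}-\sum_{j\le k}(ix)^j/j!|\le C|x|^s$. Apply this termwise in $W_n*f(\omega)=\int W(x)f(\omega-bx)\,dx$ to get
$$\sup_T|W_n*f-f-B_n^{(k)}|=O(b^s)\qquad(k\le s\le k+1,\ s<a-1).$$
If $k<a-1$, we can take $s>k$. If $k=\lceil a\rceil-2$, we can take $s\ge(a-1)/2$, and then $Nb^{2s}\le nb^a$. The assertions about (2) therefore follow from the first assertion of Theorem 1.

### 3.4 A grid

Let $\mathcal U=n^{-4}\mathbb Z\cap[0,1]$, and let $u^\circ$ be $u$ rounded down to $\mathcal U$.

The curve $\omega\mapsto(w_j(\omega))_j$ has total variation $O(M)$ in $\ell^1$ over one period. So there is a set $\Omega$ of $O(n^5)$ frequencies such that each $\omega$ has some $\omega^\circ\in\Omega$ with $\sup_h|A_\omega(h)-A_{\omega^\circ}(h)|\le n^{-4}$. For $z=(u,v;\omega)$, write $z^\circ=(u^\circ,v^\circ;\omega^\circ)$.

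Define
$$V_{s,u,\omega}(\mathbf y)=\sum_tA_\omega(s-t)y_t(u),\qquad V_s=\max_{u\in\mathcal U,\,\omega\in\Omega}|V_{s,u,\omega}|,\qquad V=\max_{s\le n}V_s.$$
Let $\Delta\ge1$ be the largest number of the $U_1,\dots,U_n$ in one half-open grid cell. Then $\sum_t|Y_t(u)-Y_t(u^\circ)|\le2\Delta$. Round $\omega$ first, and then use bilinearity and (3). This gives
$$\sup_T|H_n(z)-H_n(z^\circ)|\le C\varepsilon^2\Delta\min\{V(Y)+\Delta,\ M\log n\}+C/n.\tag{8}$$

Let $\Pi_L$ count the pairs with $t-s\ge L$ for which $U_s$ and $U_t$ lie in the same cell. Counting pairs in the fullest cell gives
$$\Delta^2\le2L\Delta+2\Pi_L.\tag{9}$$
A pair at lag $k$ shares a cell with probability at most $n^{-4}+2\beta_2(k)$. Assume (D$_a$), and take $1<\mu<a$ and $L=\lceil n^{1/(1+\mu)}\rceil$. Then $E\Pi_L\le CL^2$. Thus, for every $\eta>0$,
$$\Delta\le n^{\eta+1/(1+\mu)}\quad\text{w.h.p.}\tag{10}$$

For the Brownian bridges, the reflection principle and a union bound show that w.h.p. $|Z_t(u)|\le\log n$ and $|Z_t(u)-Z_t(u^\circ)|\le n^{-2}\log n$ for all $t\le n$ and all $u$. By (3),
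$$\sup_T|H_n^Z(z)-H_n^Z(z^\circ)|\le Cn^{-1}\log^3n\quad\text{w.h.p.}\tag{11}$$

## 4. An invariance lemma

For a vector or tensor, let $|\cdot|_\infty$ and $|\cdot|_1$ be the maximum and the sum of the absolute entries. In this section, $Y_1,\dots,Y_n$ are arbitrary centred vectors in $\mathbb R^d$, adapted to $(\mathcal F_t)$, with $|Y_t|_\infty\le1$. Put $\Gamma_{st}=E\,Y_s\otimes Y_t$. Let $Z$ be centred Gaussian with the same covariances, independent of $\mathcal F_n$.

For $x,y\in[0,n]$, let $e_t(x)$ be the length of $[0,x]\cap[t-1,t]$. Define the hybrid array
$$\Xi(x,y)_t=e_t(x)Y_t+(1-e_t(y))Z_t.$$
Let $\Phi:(\mathbb R^d)^n\to\mathbb R$ be $C^3$ with derivatives of polynomial growth. Write $\partial_t$ for the gradient in its $t$-th argument. Fix $p\in[2,\infty]$ with conjugate exponent $q$, and put
$$K_m=\max_{t_1,\dots,t_m}\Big\|\sup_{x,y}|\partial_{t_1}\cdots\partial_{t_m}\Phi(\Xi(x,y))|_1\Big\|_p .$$

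**Lemma 2.** Let $\theta(k)=C_0(1+k)^{-\mu}$ with $\mu>1$ and $\mu\ne2$. Suppose that, for all $r\le s\le t$,
$$\big\||E[Y_s|\mathcal F_r]|_\infty\big\|_q\le\theta(s-r),\qquad\big\||E[Y_s\otimes Y_t|\mathcal F_r]-\Gamma_{st}|_\infty\big\|_q\le\theta(s-r).$$
Then, for every integer $L\ge1$,
$$|E\Phi(Y)-E\Phi(Z)|\le Cn\sqrt{\log 2d}\,\big(K_3L^{(2-\mu)_+}+K_2L^{1-\mu}\big),$$
where $C$ depends only on $C_0$ and $\mu$.

*Proof.* Write $s=\lceil x\rceil$, $t=\lceil y\rceil$ and $h_{st}(x,y)=\partial_s\partial_t\Phi(\Xi(x,y))$. Since $\Xi(0,0)=Z$ and $\Xi(n,n)=Y$,
$$E\Phi(Y)-E\Phi(Z)=\int_0^nE\langle\partial_t\Phi(\Xi(y,y)),Y_t-Z_t\rangle\,dy.$$
The array $\Xi(0,y)$ is independent of $Y_t$. Integrating in the first argument of $\Xi$ therefore gives
$$E\langle\partial_t\Phi(\Xi(y,y)),Y_t\rangle=\int_0^yE\langle h_{st}(x,y),Y_s\otimes Y_t\rangle\,dx.$$
Gaussian integration by parts gives
$$E\langle\partial_s\Phi(\Xi(x,x)),Z_s\rangle=\int_x^n\langle Eh_{st}(x,x),\Gamma_{st}\rangle\,dy.$$
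Put $\xi_{st}=Y_s\otimes Y_t-\Gamma_{st}$. We obtain the identity
$$E\Phi(Y)-E\Phi(Z)=\iint_{0<x<y<n}(T_1+T_2)\,dx\,dy,$$
where
$$T_1=E\langle h_{st}(x,y),\xi_{st}\rangle,\qquad T_2=\langle E[h_{st}(x,y)-h_{st}(x,x)],\Gamma_{st}\rangle.$$

Let $k=t-s$. Conditioning on $\mathcal F_s$ shows that $|\Gamma_{st}|_\infty\le\theta(k)$. Also $\||Z_r|_\infty\|_q\le C\sqrt{\log2d}$. Hence
$$|T_2|\le C\sqrt{\log2d}\;\theta(k)\min\{K_2,(k+1)K_3\}.$$

For $r\le s$, the two hypotheses together give
$$\big\||E[\xi_{st}|\mathcal F_r]|_\infty\big\|_q\le2\theta(\max\{k,s-r\}).$$
The array $\Xi(x',y)$ is measurable with respect to $\mathcal F_{\lceil x'\rceil}\vee\sigma(Z)$. In particular $|T_1|\le2K_2\theta(k)$, and we use this bound when $k\ge L$.

When $k<L$, put $x_0=\max(0,s-L)$ and write
$$h_{st}(x,y)=h_{st}(x_0,y)+\int_{x_0}^x\partial_r\partial_s\partial_t\Phi(\Xi(x',y))[Y_r]\,dx',\qquad r=\lceil x'\rceil.$$
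The first term contributes zero to $T_1$ if $x_0=0$, and at most $K_2\theta(L)$ otherwise. In the integral, condition on $\mathcal F_r\vee\sigma(Z)$ and use Hölder's inequality. This yields
$$|T_1|\le K_2\theta(L)+2K_3\sum_{j=0}^{L-1}\theta(\max\{j,k\}).$$

Each $k$ corresponds to a region of area at most $n$. The total is therefore at most
$$Cn\sqrt{\log2d}\,\Big[K_3\sum_{k<L}(k+1)\theta(k)+K_2\Big(L\theta(L)+\sum_{k\ge L}\theta(k)\Big)\Big].\qquad∎$$

For the indicator vectors $(Y_t(u))_{u\in\mathcal U}$, both conditional norms in the lemma are at most $3\beta_2(s-r)^{1/q}$. Under (D$_a$), the lemma thus applies whenever $\mu q<a$.

**The smooth maximum.** Given $x\in\mathbb R$ and $0<\tau\le1$, there is a smooth $\phi:\mathbb R^J\to[0,1]$ such that
$$1\{\max_i\zeta_i\le x\}\le\phi(\zeta)\le1\{\max_i\zeta_i\le x+\tau\},\qquad|D^m\phi|_1\le C(\tau^{-1}\log2J)^m\quad(m\le3).\tag{12}$$
To construct it, compose a smooth step function with $\lambda^{-1}\log\sum_ie^{\lambda\zeta_i}$, where $\lambda=2\tau^{-1}\log2J$. The latter function exceeds the maximum by at most $\tau/2$. Its first three derivatives have $|\cdot|_1$-norms at most $1$, $2\lambda$ and $6\lambda^2$.

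## 5. The Gaussian model

Let $\operatorname{osc}_\delta(h)$ be the supremum of $|h(u,v;\omega)-h(u',v';\omega)|$ over all $\omega$ and all $|u-u'|+|v-v'|\le\delta$. Put $\sigma=(a-1)/(2a)$.

**Lemma 3.** Suppose that $|\gamma_h|\le C(1+|h|)^{-a}$ with $a>1$.

1. $H_n^Z(\cdot,\cdot;\omega)\rightsquigarrow H(\cdot,\cdot;\omega)$, jointly for finitely many $\omega$.
2. For any sequence $\delta=\delta_n\in[1/n,2]$, w.h.p.
$$\operatorname{osc}_\delta(H_n^Z)\le C\delta^\sigma\big(\sqrt{\log n}+N^{-1/2}\log n\big).$$

*Proof.* By (5), the covariance matrix of $(Z_t(u)-Z_t(u'))_{t\le n}$ has operator norm at most $C|u-u'|^{2\sigma}$. Consider an increment of $H_n^Z$ over distance $\delta$ in $(u,v)$. By (3), its real and imaginary parts have the form $\zeta^\top K\zeta-\operatorname{tr}K$, with $\zeta$ standard normal and $K$ symmetric, where
$$\|K\|_{\rm F}\le C\delta^\sigma,\qquad\|K\|_{\rm op}\le C\delta^\sigma N^{-1/2}.\tag{13}$$
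This also covers $H_n^Z$ itself, since $H_n^Z(0,0;\omega)=0$.

Diagonalise $K$ and apply Bernstein's inequality. The increment exceeds $x\delta^\sigma$ with probability at most $Ce^{-c\min(x^2,x\sqrt N)}$. A union bound over the grid and (11) prove part 2. Chaining [16, Theorem 2.2.4] gives asymptotic equicontinuity for fixed $\omega$.

By (13), all joint cumulants of order at least three tend to zero. It remains to identify the covariance. Isserlis' formula splits $EH_n^Z(u,v;\omega)\overline{H_n^Z(u',v';\omega')}$ into two terms. The first is
$$\sum_{h,l}\gamma_h(u,u')\gamma_l(v,v')\,r_n(h,l),\qquad r_n(h,l)=\frac1{4\pi^2nM}\sum_{s,t}A_\omega(s-t)\overline{A_{\omega'}(s-t-h+l)}.$$
Here $s,t,s-h,t-l$ are restricted to $[1,n]$.

By (3), $|r_n|\le C$, and dropping the last two restrictions changes $r_n$ by $O((|h|+|l|)/n)$. For fixed $h,l$, Parseval's identity then gives
$$r_n(h,l)=\frac N{4\pi^2}\sum_jw_j(\omega)w_j(\omega')e^{-i(h-l)\lambda_j}+o(1)\longrightarrow\frac{\int W^2}{2\pi}\,e^{-i(h-l)\omega}\,1_{\omega\equiv\omega'}.$$
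Dominated convergence yields the first term of (1). The second term is obtained by replacing $(u',v',\omega')$ with $(v',u',-\omega')$. ∎

## 6. Comparison with the Gaussian model

Fix $m$. For a nonempty set $\mathcal A$ of tuples $(\rho_i,z_i)_{i\le m}$ with $\rho_i\in\mathbb C$, $|\rho_i|\le1$ and $z_i\in T$, put
$$S(h)=\sup_{\mathcal A}\ \operatorname{Re}\sum_{i=1}^m\rho_ih(z_i).$$
These functionals include linear combinations of values, suprema of $|h|$, and moduli of continuity.

**Proposition 4.** Under (D$_a$) and (B), the Lévy distance between the laws of $S(H_n)$ and $S(H_n^Z)$ is $O(n^{-c})$, uniformly in $\mathcal A$.

*Proof.* Round each $z_i$ to $z_i^\circ$ and each $\rho_i$ to $n^{-4}(\mathbb Z+i\mathbb Z)$. The two statistics become $\max_{j\le J}P_j(Y)$ and $\max_{j\le J}P_j(Z)$, where $J\le n^C$. The $P_j$ are real quadratic polynomials satisfying
$$|\partial_sP_j|_1\le C\varepsilon^2V_s,\qquad|\partial_s\partial_tP_j|_1\le C\varepsilon^2.$$
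Both fields are w.h.p. bounded by $Cn\log^3n$, so rounding the $\rho_i$ is harmless. By (11), so is rounding the $z_i$ in $H_n^Z$.

Let $\eta>0$ be small. Take $\phi$ from (12) with $\tau=n^{-\eta}$, and put $\Phi_0=\phi(P_1,\dots,P_J)$. With $D=n^\eta\log n$, the chain rule gives
$$\begin{aligned}|\partial_s\Phi_0|_1&\le CD\varepsilon^2V_s,\\|\partial_s\partial_t\Phi_0|_1&\le CD^2(\varepsilon^4V_sV_t+\varepsilon^2),\\|\partial_r\partial_s\partial_t\Phi_0|_1&\le CD^3\big(\varepsilon^6V_rV_sV_t+\varepsilon^4(V_r+V_s+V_t)\big).\end{aligned}\tag{14}$$
It suffices to prove two claims.

- (I) $|E\Phi_0(Y)-E\Phi_0(Z)|=O(n^{-c})$, uniformly in the level $x$ of (12).
- (II) The right side of (8) is $O(n^{-c})$ w.h.p.

**Case 1: $M\ge n^{\vartheta_1}$ for a fixed $\vartheta_1>\max\{1/3,(3-a)/(1+a)\}$.** If $a\le2$, condition (B) puts us in this case.

Here $(1+\vartheta_1)(1+\min(a,2))>4$. So there are $\mu\in(1,\min(a,2))$ and $\kappa>0$ with
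$$n\varepsilon^{1+\mu}\le n^{-\kappa}.$$
Take $\eta<\kappa/11$.

Apply (12), with $x=\tau=1$, to the real and imaginary parts of all the linear forms $\pm\varepsilon n^{-\eta}V_{s,u,\omega}$ on the grid. This gives a smooth cutoff $\chi$ with values in $[0,1]$. It equals one when $V\le n^\eta/\varepsilon$ and vanishes when $V>3n^\eta/\varepsilon$. Its derivatives satisfy
$$|\partial_{t_1}\cdots\partial_{t_j}\chi|_1\le C(\varepsilon\log n)^j,\qquad j\le3.$$

By (14), both $\chi$ and $\chi\Phi_0$ satisfy $K_j\le C(n^{3\eta}\varepsilon)^j$ for $j=2,3$, with $p=\infty$. Apply Lemma 2 with $L=\lceil1/\varepsilon\rceil$. For each of these two functions, the expectations under $Y$ and $Z$ differ by at most
$$Cn^{1+10\eta}\varepsilon^{1+\mu}\le Cn^{10\eta-\kappa}.$$

Each $V_{s,u,\omega}(Z)$ is Gaussian with variance at most $CM\le C\varepsilon^{-2}$. Hence $\chi(Z)=1$ w.h.p. The comparison for $\chi$ now gives $E[1-\chi(Y)]=O(n^{-c})$. Together with the comparison for $\chi\Phi_0$, this proves (I).

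It also shows that $V(Y)\le3n^\eta/\varepsilon$ w.h.p. By (10), $\varepsilon\Delta\le n^{\eta-\kappa/3}$ w.h.p. So the first term on the right of (8) is $O(n^{2\eta-\kappa/3})$ w.h.p., which proves (II).

**Case 2: the remaining bandwidths when $a>2$.** Choose $\mu\in(2,a)$ and $q\in(1,2]$ with $\mu q<a$, and let $p$ be conjugate to $q$. Choose $0<\kappa<1/(3p)$ so small that $\vartheta_1=1/(3-4\kappa)$ satisfies
$$\frac1{1+\mu}+\frac{\vartheta_1}2<\frac12.\tag{15}$$
Since $\vartheta_1>1/3$, Case 1 lets us assume that $cn^\vartheta\le M\le n^{\vartheta_1}$.

The right side of (8) is at most $C\Delta\sqrt{M/n}\log n$. Claim (II) follows from (10) and (15) when $\eta$ is small.

For (I), we first show that $\Lambda_s=\sup_{x,y}V_s(\Xi(x,y))$ satisfies
$$\|\Lambda_s\|_{3p}\le CM^{1-\kappa}.\tag{16}$$
By convexity,
$$\Lambda_s\le\max_{r,u,\omega}\Big|\sum_{t\le r}A_\omega(s-t)Y_t(u)\Big|+\max_{r,u,\omega}\Big|\sum_{t>r}A_\omega(s-t)Z_t(u)\Big|.$$
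Each maximum has polynomially many terms. The Gaussian maximum has $L^{3p}$-norm $O(\sqrt{M\log n})$.

In the first maximum, put $l=\lceil\sqrt M\rceil$ and split $Y_t$ into $E[Y_t|\mathcal F_{t-l}]$ and a remainder. By (3), the conditional expectations contribute at most
$$CM\log n\;\beta_2(l)^{1/(3p)}\le CM^{1-1/(3p)}\log n$$
to the $L^{3p}$-norm.

On each residue class modulo $l$, the remainders are martingale differences bounded by 2. Apply Azuma's inequality within each class and Cauchy–Schwarz across classes. Each weighted sum of remainders then has sub-Gaussian norm $O(\sqrt{lM})$. Their maximum has $L^{3p}$-norm $O(M^{3/4}\sqrt{\log n})$. Since $M\ge cn^\vartheta$, the logarithms can be absorbed, and (16) follows.

By (14), (16), Hölder's inequality and $M^{3-4\kappa}\le n$,
$$nK_3\le CD^3\big(n^{-1/2}M^{3/2-3\kappa}+M^{-\kappa}\big)\le CD^3M^{-\kappa}.$$
Apply Lemma 2 to $\Phi_0$ and let $L\to\infty$. This proves (I) when $\eta<\kappa\vartheta/4$. ∎

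## 7. Proofs of Theorems 1 and 3

### 7.1 The empirical quantiles

Assume (D$_a$). Apply (12), with $\tau=1$, to the linear forms $\pm n^{-1/2}\sum_ty_t(u)$ for $u\in\mathcal U$. Use Lemma 2 with $p=\infty$, $1<\mu<\min(a,2)$ and $L=\lceil\sqrt n\rceil$. The resulting error is $O(n^{(1-\mu)/2}\log^4n)$.

By (5), the increments of $n^{-1/2}\sum_tZ_t$ have variance at most $C|u-u'|^{2\sigma}$. By chaining, its supremum is sub-Gaussian, uniformly in $n$. Monotonicity controls the empirical process between grid points. Therefore
$$P(\sqrt nR_n>x)\le Ce^{-cx^2}+Cn^{-c}\qquad(x>0).\tag{17}$$

### 7.2 Theorem 1(a) and (b)

Proposition 4 transfers finite-dimensional convergence and asymptotic equicontinuity from $H_n^Z$ to $H_n$. By Lemma 3, $H_n\rightsquigarrow H$ jointly at finitely many frequencies. Since $R_n\to0$ in probability, the first term in (4) has the same limit.

The second term in (4) is at most $C\sqrt N\,\varpi(2R_n)$. By (17) and subadditivity of $\varpi$, this is $O_P(\sqrt N\,\varpi(n^{-1/2}))=o_P(1)$. Now use (7). ∎

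### 7.3 Theorem 3

For part 1, apply Proposition 4 to $\sup_T|h|$, and use Lemma 3(2) with $\delta=2$. This gives
$$\sup_T|H_n|=O_P(\sqrt{\log n}+N^{-1/2}\log n).$$
The second term in (4) is $o_P(1)$ uniformly on $T$, so (7) completes the proof.

For part 2, (17) gives $R_n\le n^{-1/2}\log n$ w.h.p. By (6), the second term in (4) is then $O((nb^a)^{1/(2a)}\log n)=O(n^{-c})$.

Proposition 4 and Lemma 3(2) give $\operatorname{osc}_{n^{-1/3}}(H_n)=O(n^{-c})$ w.h.p. Hence
$$\sup_T|\sqrt N(\hat G_n-g_n)-H_n|=O(n^{-c})\quad\text{w.h.p.}$$
Finally, apply Proposition 4 to $\sup_{T'}|h|$. ∎

### 7.4 Theorem 1(c)

Under (C), Section 3.3 and Lemma 3 apply with $a$ arbitrarily large. By [11, Lemma A.5], (C) implies that the empirical quantile function of $U_1,\dots,U_n$ is uniformly within $O_P(n^{-1/2})$ of the identity. Thus $R_n=O_P(n^{-1/2})$. As in Section 7.2, it suffices to show that $H_n\rightsquigarrow H$.

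**Cumulants.** Consider $r\ge2$ increments of $H_n$ over rectangles, at arbitrary frequencies. Suppose that each rectangle has a side of length at most $\delta\le1$. By the product formula [3, Theorem 2.3.2], their joint cumulant is a sum over the indecomposable partitions of an $r\times2$ table. Partitions with a singleton contribute zero. Partitions into pairs give exactly the corresponding cumulant of $H_n^Z$.

Every other partition has $m\le r-1$ blocks. Let $m'$ of these blocks contain an interval of length at most $\delta$. There are at least $r$ such entries, and the block sizes exceed two by $2(r-m)$ in total. So $r\le2m'+2(r-m)$.

By (C), the absolute cumulant of a block, summed over all but one of its time indices, is $O(1)$. For the $m'$ marked blocks this sum is $O(\delta^{1/2})$, because each of their cumulants is also $O(\delta)$.

Indecomposability lets us connect the blocks by a spanning tree of $m-1$ rows. Bound the weights $A_\omega$ of all other rows by $C$, and sum from the leaves to the root using (3). The partition contributes at most
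$$C_r\varepsilon^{2r}n(M\log n)^{m-1}\delta^{m'/2}=C_rN^{1-r/2}M^{m-r}(\log n)^{m-1}\delta^{m'/2}\le C_rM^{-(r-m)/2}\delta^{m'/2}.$$
This tends to zero, so $H_n$ and $H_n^Z$ have the same finite-dimensional limits.

**Equicontinuity on the grid.** The last bound is also at most $C_r\max(\delta,1/M)^{r/4}$. For $\delta\ge n^{-4}$ we have $1/M\le C\delta^{\vartheta/4}$. Together with (13), this bounds the $r$-th cumulants by $C_r\delta^{cr}$, with $c$ independent of $r$.

Hence increments between grid points at distance $\delta$ have $L^p$-norm at most $C_p\delta^c$, for every $p$. Chaining with $p$ large [16, Theorem 2.2.4] gives asymptotic equicontinuity on $\mathcal U^2$.

**Off the grid.** A pair at lag $k$ shares a cell with probability at most $n^{-4}+Cn^4e^{-ck}$. So (9), with $L$ a large multiple of $\log n$, gives $\Delta=O_P(\log n)$.

By (C), (3) and Cauchy–Schwarz, every cumulant of order at least two of $V_{s,u,\omega}(Y)$ is $O(M)$. Its $L^p$-norm is therefore at most $C_p\sqrt M$, and a union bound gives $V(Y)=O_P(n^{1/4}\sqrt M)$. The right side of (8) is thus $o_P(1)$. ∎

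## 8. Proof of Theorem 2

The idea is that the chain lingers at values just above its median. This creates a steep rise in the estimator. The ranks displace that rise by a random amount of order $n^{-1/2}$, so no deterministic centring can remove it.

**The chain.** We use the chain $(\xi_t)$ of Doukhan, Massart and Rio [8] on $(0,1)$. From state $x$, it stays put with probability $1-x$. Otherwise it renews, drawing a new state from $\nu(dx)=(1+a)x^a\,dx$. Its invariant law is $\nu_0(dx)=ax^{a-1}dx$. The stationary chain is absolutely regular with coefficients $O(k^{-a})$ [8, Lemma 2].

Put $X_t=U_t=(\xi_t^a+\tfrac12)\bmod1$. This has uniform marginals and satisfies (D$_a$).

The transition operator $\mathsf P$ satisfies
$$\langle\mathsf Pg,h\rangle_{\nu_0}=\nu_0((1-x)gh)+\tfrac{1+a}a\,\nu_0(xg)\,\nu_0(xh).$$
So it is self-adjoint and positive semidefinite. In particular, $s^2:=\sum_h\gamma_h(\frac12,\frac12)\ge\frac14$.

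Call the stretches between renewals *runs*. Since $\nu\le2\nu_0$, we have $\nu\mathsf P^j\le2\nu_0$ for all $j$. Conditioning on the first renewal after time $r$ gives, for every interval $J$ and $r<t$,
$$P(U_r\in J,\ U_t\in J,\ r\text{ and }t\text{ lie in different runs})\le2|J|^2.\tag{18}$$

Put $\delta=n^{-1/2}$ and $\ell=n^{1/(2a)}$. Since $nb^a\not\to0$, we may pass to a subsequence on which $M\le C\ell^2$. For an interval $J$, define
$$\mathcal R(J)=\frac{\varepsilon^2}{2\pi}\sum_{r,t=1}^nA_0(r-t)1_J(U_r)1_J(U_t).$$
Suppose that $|J|=O(\delta)$. By (3) and (18), the terms from different runs have expected total absolute value $O(\sqrt{M/n}\log n)=o(1)$.

**Just below the median.** Fix $K$ and let $J_0=[\frac12-K\delta,\frac12)$. On $J_0$, the renewal probability is at least $1/2$ for large $n$. So the expected number of pairs in the same run with value in $J_0$ is $O(n\delta)$. Since $\varepsilon^2n\delta=M^{-1/2}\to0$,
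$$\sup_{J\subset J_0}|\mathcal R(J)|=o_P(1).\tag{19}$$

**Just above the median.** Let $I=[\frac12,\frac12+\delta)$, which corresponds to $\xi<1/\ell$. A run with value in $I$ and $m$ observed terms contributes
$$\frac{\varepsilon^2}{2\pi}\sum_jw_j(0)\Big|\sum_{t=1}^me^{-it\lambda_j}\Big|^2\ge0$$
to $\mathcal R(I)$. If $\ell\le m\le2\ell$, keep only the frequencies $0<\lambda_j\le c/\max(M,\ell)$. There are at least $cn/\max(M,\ell)$ of them. For each one, $w_j(0)\ge cM/n$ and the squared sum is at least $c\ell^2$. So the run contributes at least $c\varepsilon^2\ell\min(\ell,M)$.

The runs after the first renewal are i.i.d. with mean length $(1+a)/a$. With probability tending to one, the first $\lfloor cn\rfloor$ of them lie in $[1,n]$. Each has $\xi\in[1/(2\ell),1/\ell)$ and length in $[\ell,2\ell]$ with probability at least $c\ell^{-1-a}$.

Since $n\ell^{-1-a}=\sqrt n/\ell\to\infty$, at least $c\sqrt n/\ell$ such runs occur with probability tending to one. Their total contribution is at least $c\min(\ell,M)/\sqrt M$, which is bounded below because $M\le C\ell^2$. Hence, for some $c_0>0$,
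$$P(\mathcal R(I)\ge c_0)\to1.\tag{20}$$

**Conclusion.** Suppose that $\sqrt N(\hat G_n(\cdot,\cdot;0)-c_n)$ converges to a process with continuous paths. Let primes refer to an independent copy of the sample. Then
$$D_n=\sqrt N(\hat G_n-\hat G_n')(\cdot,\cdot;0)$$
is asymptotically equicontinuous.

Put
$$\tau_1=n^{-1}\#\{t:U_t<\tfrac12\},\qquad\tau_2=n^{-1}\#\{t:U_t<\tfrac12+\delta\}.$$
The rectangular increment of $D_n$ over $[\tau_1,\tau_2]^2$ is exactly
$$\mathcal R(I)-\mathcal R'(J),\qquad J=[\hat q'_{\tau_1},\hat q'_{\tau_2}).$$

By (5) and Chebyshev's inequality, $\sqrt n(\tau_2-\tau_1)\to1$ in probability. The central limit theorem for bounded stationary sequences with summable strong mixing coefficients [10] gives
$$\sqrt n(\tau_1'-\tau_2)\rightsquigarrow\mathcal N(-1,2s^2).$$
So $P(\tau_1'>\tau_2)\to p_0>0$. On this event, $\hat q'_{\tau_2}<\frac12$.

By (17), $\hat q'_{\tau_1}=\frac12+O_P(\delta)$. For $K$ large, therefore, $J\subset J_0$ with probability at least $p_0/2$ for all large $n$.

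By (19) and (20), with probability at least $p_0/3$ the process $D_n$ has a rectangular increment of at least $c_0/2$ over a square of side $o_P(1)$. This contradicts asymptotic equicontinuity. ∎
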